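\documentclass[11pt]{article}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\SDiff}{\mathrm{SDiff}}
\newcommand{\DSDiff}{\mathrm{DSDiff}}
\newcommand{\SVect}{\mathrm{SVect}}
\newcommand{\DVect}{\mathrm{DVect}}
\newcommand{\DSVect}{\mathrm{DSVect}}
\newcommand{\DGrad}{\mathrm{DGrad}}
\newcommand{\VS}{\mathrm{VS}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\jump}{jump}
\DeclareMathOperator{\Hess}{Hess}

\title{A short proof of the groupoid description of vortex sheets}
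\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2017 A.~Izosimov and B.~Khesin showed that ideal flows with a vortex sheet are the geodesics of a right-invariant metric on a groupoid of discontinuous volume-preserving maps, and that their equations are Hamiltonian on the dual of its Lie algebroid. We give a short proof of this theorem in its original generality. The proof uses no boundary value problems or layer potentials, and it never computes the bracket of the algebroid. The only elliptic equation to be solved is the Poisson equation, with smooth right-hand side, on the ambient closed manifold.
\end{abstract}

\tableofcontents

\section{Introduction}

A vortex sheet forms where two parts of an ideal fluid slide along each other. Particles that are neighbors across the sheet drift apart. The motion is therefore not a path in a diffeomorphism group, and Arnold's geodesic interpretation of the Euler equation \cite{Arn} does not apply as it stands. Izosimov and Khesin \cite{IK} restored this interpretation by replacing the group with a groupoid. The purpose of this paper is to give a short, self-contained proof of their main theorem.

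\subsection{Vortex sheets as an Euler--Arnold system}

Let a hypersurface $\Gamma$ divide a closed Riemannian manifold $M$ into two domains $D^\pm_\Gamma$. A velocity field with vortex sheet $\Gamma$ is a pair $u=(u^+,u^-)$ of divergence-free fields on these domains with a common normal component $\#u$ along $\Gamma$. Its evolution is governed by the system
\begin{equation}\label{euler}
\begin{cases}
\partial_t u^\pm+\nabla_{u^\pm}u^\pm=-\nabla p^\pm \quad\text{in } D^\pm_\Gamma,\\
p^+|_\Gamma=p^-|_\Gamma,\\
\partial_t\Gamma=\#u .
\end{cases}
\end{equation}
Such pairs $u$, for all positions of the sheet, form a vector bundle $\DSVect(M)$. It is the Lie algebroid of the groupoid $\DSDiff(M)$, whose arrows are pairs of volume-preserving diffeomorphisms $D^\pm_\Gamma\to D^\pm_{\Gamma'}$. Precise definitions are given in Sections \ref{sec:calc} and \ref{sec:kin}.

\begin{theorem}\label{main}{\bf (=Theorems \ref{thm:ham}, \ref{thm:geo}, \ref{thm:pres})}
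For a smooth curve $u_t$ in $\DSVect(M)$ the following conditions are equivalent.
\begin{enumerate}
\item The curve solves \eqref{euler} for some pressure $p^\pm$.
\item Its momentum $[u_t^\flat]$ solves the groupoid Euler--Arnold equation of the $L^2$-metric, that is, Hamilton's equation on $\DSVect(M)^*$ for the natural Poisson structure and the kinetic energy $H$.
\item The curve is the velocity of a geodesic of the right-invariant $L^2$-metric on a source fiber of $\DSDiff(M)$.
\end{enumerate}
Moreover, the velocity at a given moment determines $p^+$ and $p^-$ at that moment, up to a common additive constant.
\end{theorem}

This comprises Theorems 1.3 and 1.5 of \cite{IK}, in the detailed form stated in Section 7.1 there. The Riemannian submersion onto the space of sheets is a separate result of \cite{IK}, which we do not discuss.

\subsection{The method and related work}

The proof in \cite{IK} has an analytic part and an algebraic part. The analytic part is a Hodge decomposition for discontinuous fields. It rests on Hodge theory for manifolds with boundary and on layer potentials, which are constructed from the pseudodifferential ellipticity of the Dirichlet-to-Neumann maps. The algebraic part finds the bracket of sections of $\DSVect(M)$ by means of an action subalgebroid and the isotropy representation, and derives from it the Poisson tensor and the Hamiltonian operator. The pressure is then recovered from a description of the tangent spaces to $\DSVect(M)$ and another layer potential. Later work on multiphase fluids \cite{IK2,Gia} and on discontinuous image registration \cite{BXYS} also passes from the bracket of sections to the Poisson tensor.

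Two observations replace these steps.
\begin{itemize}
\item The Laplacian is the same operator on both sides of the sheet. Hence a discontinuity in the data can be removed by a Taylor series in the distance to $\Gamma$, after which one solves a smooth Poisson equation on $M$ (Proposition \ref{prop:hodge}).
\item The algebroid bracket enters the Poisson structure only through the exterior derivative of a right-invariant $1$-form. In Lagrangian coordinates this derivative is found by differentiating an integral over a fixed domain (Proposition \ref{prop:bracket}).
\end{itemize}
The Hamiltonian statement is then read off from a single identity. If $F$ is a function on $\DSVect(M)^*$ whose differential has fiber part $v_F$ and base part $f_F$, then along every smooth curve
\begin{equation}\label{key}
\frac{dF}{dt}-\{H,F\}=\int_M(\partial_tu+\nabla_uu,\,v_F)\,\mu+\int_\Gamma f_F\,(\partial_t\Gamma-\#u).
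\end{equation}
The pressure turns out to satisfy the same Poisson equation on $M$ as for a smooth flow, understood in the weak sense.

\begin{remark}
The framework is that of \cite{IK}, and so are the formulas for the Poisson tensor and for the differential of $H$ that we rederive. The splitting of a velocity into a smooth field and a field tangent to the sheet is also used there. The first variation argument of Section \ref{sec:geo} is classical \cite{Arn,EM}. For interfaces in $\R^n$, the geodesic description had been given earlier by Shatah and Zeng \cite[Section 3]{SZ}, who obtain the orthogonal decomposition from Dirichlet-to-Neumann operators. A Poisson bracket for free boundary flows was obtained from the Lagrangian picture by Lewis, Marsden, Montgomery and Ratiu \cite{LMMR}. The idea of computing the jumps of a solution from the equation and correcting for them is familiar in numerical analysis: see Mayo \cite{Mayo} and the correction function of Marques, Nave and Rosales \cite{MNR}. We carry it to infinite order by the standard device of Borel summation.
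\end{remark}

\section{Calculus of discontinuous fields}\label{sec:calc}

Throughout the paper $M$ is a closed connected oriented manifold with a Riemannian metric $(\,,)$ and volume form $\mu$. We write $\SDiff(M)$ for its volume-preserving diffeomorphisms and $\SVect(M)$ for its smooth divergence-free fields. Smooth means $C^\infty$, up to the boundary if there is one.

\subsection{Definitions and two integral formulas}

Fix a closed embedded hypersurface, not necessarily connected, that divides $M$ into two compact domains and is the boundary of each. Let $\VS(M)$ be the set of its images under $\SDiff(M)$. Each sheet $\Gamma\in\VS(M)$ comes with its two closed sides $D^\pm_\Gamma$ and is oriented as the boundary of $D^+_\Gamma$.

A \emph{discontinuous} function, vector field or form is a pair $h=(h^+,h^-)$ of smooth ones on $D^\pm_\Gamma$. For a function we put $\jump h=h^+|_\Gamma-h^-|_\Gamma$. All derivatives, including $\partial_t$, act on the two halves separately; these are the regularized derivatives of \cite{IK}. Denote by $\DVect(M,\Gamma)$ the space of discontinuous vector fields, with the inner product $\langle u,v\rangle=\int_M(u,v)\,\mu$. It has the subspaces
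\begin{align*}
\DSVect(M,\Gamma)&=\{u\mid \dv u^\pm=0,\ \ u^+-u^-\text{ is tangent to }\Gamma\},\\
\DGrad(M,\Gamma)&=\{\nabla p\mid \jump p=0\}.
\end{align*}
For $u\in\DSVect(M,\Gamma)$ the forms $i_{u^\pm}\mu$ have the same pullback to $\Gamma$, denoted by $\#u$.

Let $s$ range over an open set $S\subset\R^k$. A family of sheets $\Gamma_s$ is \emph{smooth} if the sets
\[
\widehat D^\pm=\{(x,s)\mid x\in D^\pm_{\Gamma_s}\}
\]
are smooth domains in $M\times S$ whose common boundary $\widehat\Gamma$ is transverse to the slices $M\times\{s\}$. A family of discontinuous objects is smooth if its halves are smooth on $\widehat D^\pm$. For a curve of sheets, $\partial_t\Gamma$ is the area form of $\Gamma$ times its normal speed, measured outward from $D^+_\Gamma$.

The divergence theorem and the Reynolds transport formula, applied on each side, give
\begin{gather}
\langle\nabla h,v\rangle=\int_\Gamma \jump(h)\,\#v\qquad\text{for } v\in\DSVect(M,\Gamma),\label{stokes}\\
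\frac d{dt}\int_Mh\,\mu=\int_M\partial_th\,\mu+\int_\Gamma\jump(h)\,\partial_t\Gamma.\label{reynolds}
\end{gather}

\subsection{Hodge decomposition across a sheet}

We use two textbook facts.
\begin{itemize}
\item[(B)] \emph{Borel's lemma.} Let $\Sigma$ be a properly embedded hypersurface with a collar coordinate $r$. For any $q_0,q_1,\ldots\in C^\infty(\Sigma)$ there is a smooth function $q$ on the ambient manifold with $\partial_r^kq|_\Sigma=q_k$ for all $k$. (This is \cite[Theorem 1.2.6]{Hor} combined with a partition of unity.)
\item[(P)] \emph{The Poisson equation.} The operator $\Delta=\dv\nabla$ is a bijection of the space of smooth functions of zero mean on $M$ \cite[Theorem 6.8]{War}. By the open mapping theorem its inverse is continuous in the $C^\infty$ topology, and so preserves smooth dependence on parameters.
\end{itemize}

\begin{proposition}\label{prop:hodge}
\begin{enumerate}
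\item There is an orthogonal decomposition
\[
\DVect(M,\Gamma)=\DSVect(M,\Gamma)\oplus\DGrad(M,\Gamma).
\]
For a smooth family $(\Gamma_s,X_s)$, the decomposition $X_s=v_s+\nabla p_s$ holds with smooth families $v_s$ and $p_s$.
\item A field $X\in\DVect(M,\Gamma)$ orthogonal to $\SVect(M)$ belongs to $\DGrad(M,\Gamma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Orthogonality follows from \eqref{stokes}. Given $X$, extend $X^\pm$ smoothly to $M$ and put $Y=X^+-X^-$. Let $r$ be the signed distance to $\Gamma$. We first find $q\in C^\infty(M)$ such that on $\Gamma$
\[
q=0,\qquad \partial_rq=(Y,\nabla r),\qquad \Delta q-\dv Y\ \text{ vanishes to infinite order}.
\]
In the normal collar of $\Gamma$ we have $\Delta=\partial_r^2+L$, where $L$ contains at most one derivative in $r$. So the third condition says that $\partial_r^{k+2}q=\partial_r^k(\dv Y-Lq)$ on $\Gamma$ for all $k\ge0$. This expresses each coefficient $\partial_r^{k+2}q|_\Gamma$ through the preceding ones. The first two coefficients are prescribed, so all are determined, and (B) provides $q$.

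The discontinuous field $Z=(X^+-\nabla q,\,X^-)$ has no normal jump, and the two halves of $\dv Z$ agree to infinite order on $\Gamma$. Thus $\dv Z$ is a smooth function on $M$, and it has zero mean by the divergence theorem. By (P), $\dv Z=\Delta h$ for some $h\in C^\infty(M)$. Then
\[
v=Z-\nabla h\in\DSVect(M,\Gamma),\qquad p=(h+q,\,h)
\]
satisfy $X=v+\nabla p$ and $\jump p=0$. For a family, carry out the same construction on $M\times S$. Take $r$ and $\Delta$ slice by slice, and apply (B) to $\widehat\Gamma$. The functions $q$ and $h$ are then smooth on $M\times S$.

For the second statement, write $X=v+\nabla p$. The field $v$ is orthogonal both to $\SVect(M)$ and to all smooth gradients. By (P) these together span all smooth fields on $M$, so $v=0$.
\end{proof}

\section{Kinematics}\label{sec:kin}

In this section we identify the algebroid and its dual and compute the Poisson bracket. The terms ``Lie groupoid'' and ``Lie algebroid'' refer, as in \cite{IK}, to the Fr\'echet $C^\infty$ setting. Charts play no role below, since every object is evaluated on smooth families with finitely many parameters.

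\subsection{The groupoid and its algebroid}

An arrow of $\DSDiff(M)$ with source $\Gamma$ and target $\Gamma'$ is a pair $\phi=(\phi^+,\phi^-)$ of volume-preserving diffeomorphisms $\phi^\pm\colon D^\pm_\Gamma\to D^\pm_{\Gamma'}$. Arrows are multiplied by composition. Those with source $\Gamma$ form the \emph{source fiber} $\DSDiff(M)_\Gamma$, and a family $\phi_s$ in it is smooth if $\phi^\pm_s(x)$ is smooth in $(x,s)$. The \emph{velocity} of a path $\phi_t$ is $u_t=\partial_t\phi_t\circ\phi_t^{-1}$. By definition, the fiber of the algebroid over $\Gamma$ consists of the velocities of paths in $\DSDiff(M)_\Gamma$ at the unit $\id_\Gamma$, and the anchor sends such a velocity to the velocity of the target.

\begin{proposition}\label{prop:vel}
\begin{enumerate}
\item The velocities of smooth paths in source fibers are exactly the smooth curves $u_t\in\DSVect(M,\Gamma_t)$ with $\partial_t\Gamma=\#u$.
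\item For every $v\in\DSVect(M,\Gamma)$ there is $w\in\SVect(M)$ with $\#w=\#v$.
\item For any $v_1,v_2\in\DSVect(M,\Gamma)$ there is a smooth family $\phi_s\in\DSDiff(M)_\Gamma$, $s\in\R^2$, with $\phi_0=\id_\Gamma$ and $\partial\phi/\partial s_i=v_i$ at $s=0$.
\end{enumerate}
In particular, the algebroid $\DSVect(M)$ has fibers $\DSVect(M,\Gamma)$ and anchor $\#$.
\end{proposition}

\begin{proof}
1. The maps $\phi_t^\pm$ preserve volume, so $\dv u^\pm=0$. Both carry the source sheet onto $\Gamma_t$, so the normal components of $u^\pm$ both equal the normal speed of $\Gamma_t$. Conversely, if $\partial_t\Gamma=\#u$, then $\partial_t+u^\pm$ is tangent to the boundary of $\widehat D^\pm$. The time slices are compact, so the flows of these two fields exist on the whole time interval and form the required path.

2. Let $\pi$ be the projection of a collar onto $\Gamma$. On each half of the collar, the closed form $i_v\mu-\pi^*\#v$ pulls back to zero on $\Gamma$. By the homotopy formula it equals $d\gamma^\pm$, with $\gamma^\pm$ smooth up to $\Gamma$. Take a cutoff $\rho$ supported in the collar and equal to $1$ near $\Gamma$. The closed form $i_v\mu-d(\rho\gamma^\pm)$ equals $\pi^*\#v$ near $\Gamma$, and hence is smooth on $M$. Write it as $i_w\mu$.

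3. By the second statement, $v_i=w_i+\tau_i$, where $w_i\in\SVect(M)$ and both halves of $\tau_i$ are divergence-free and tangent to $\Gamma$. Denoting time-one flows by $\exp$, take
\[
\phi_s=\exp(s_1w_1+s_2w_2)\circ\exp(s_1\tau_1+s_2\tau_2).\qedhere
\]
\end{proof}

\subsection{The dual algebroid and functions on it}

The fiber of the smooth dual $\DSVect(M)^*$ over $\Gamma$ consists of the cosets $[\alpha]$ of discontinuous $1$-forms modulo the forms $dp$ with $\jump p=0$. The pairing with a velocity $v$ is $\int_M\alpha(v)\,\mu$. A family of cosets is smooth if it has a smooth family of representatives.

The inertia operator of the $L^2$-metric is $\I(u)=[u^\flat]$. By Proposition \ref{prop:hodge} it is bijective, and both $\I$ and $\I^{-1}$ preserve smooth families. \emph{From now on we identify $\DSVect(M)^*$ with $\DSVect(M)$ by means of $\I$.} The pairing becomes $\langle\,,\rangle$, and the Euler--Arnold Hamiltonian becomes $H(u)=\frac12\langle u,u\rangle$.

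\begin{definition}\label{def:diff}
A function $F$ on $\DSVect(M)^*$ is \emph{differentiable} if for each $u\in\DSVect(M,\Gamma)$ there are $v_F\in\DSVect(M,\Gamma)$ and $f_F\in C^\infty(\Gamma)$ such that every smooth curve $u_t$ with $u_0=u$ satisfies, at $t=0$,
\begin{equation}\label{dF}
\frac d{dt}F(u_t)=\langle\partial_tu,v_F\rangle+\int_\Gamma f_F\,\partial_t\Gamma .
\end{equation}
\end{definition}

This is the definition of \cite[Section 6.5]{IK}, written for the representative $u^\flat$ of each coset. Curves within one fiber show that $v_F$ is the fiber derivative of $F$.

\begin{example}\label{ex}
Let $w\in\SVect(M)$ and $h\in C^\infty(M)$. By \eqref{reynolds}, the following functions are differentiable:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
\qquad F & v_F & f_F\\ \hline
H(u)=\frac12\langle u,u\rangle & u & \frac12\jump\,(u,u)\\
\ell_w(u)=\langle u,w\rangle & w & \jump\,(u,w)\\
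m_h(u)=\int_{D^+_\Gamma}h\,\mu & 0 & h|_\Gamma
\end{array}
\]
\end{example}

\subsection{The Poisson bracket}

We recall the definition of the Poisson structure on the dual of an algebroid $\A$, see \cite{Bou} and \cite[Section 4.3]{IK}. Let $F_1,F_2$ have fiber derivatives $v_1,v_2$ at a point $u\in\A^*$, and let $U$ be a smooth section of $\A^*$ through $u$. Then
\begin{equation}\label{defbr}
\{F_1,F_2\}(u)=-d_\A U(v_1,v_2)+\#v_1\cdot(F_2\circ U)-\#v_2\cdot(F_1\circ U).
\end{equation}
Here the dot denotes a directional derivative on the base, and for sections $V_1,V_2$ of $\A$
\[
d_\A U(V_1,V_2)=\#V_1\cdot\langle U,V_2\rangle-\#V_2\cdot\langle U,V_1\rangle-\langle U,[V_1,V_2]\rangle .
\]
In our case a section through $u$ always exists: extend $u^\pm$ to $M$, restrict the extensions to the sides of a variable sheet, and project by Proposition \ref{prop:hodge}.

The bracket $[V_1,V_2]$ is by definition the commutator of the corresponding right-invariant vector fields on source fibers. So the last display is Cartan's formula for the exterior derivative, at the unit, of the right-invariant $1$-form $\theta$ defined by $U$. Exterior differentiation commutes with pullback (see \cite[Section 33]{KM} for infinite dimensions). Therefore, for a family $\phi_s$ as in Proposition \ref{prop:vel}(3) and $\partial_i=\partial/\partial s_i$,
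\begin{equation}\label{dtheta}
d_\A U(v_1,v_2)=\partial_1\,\theta(\partial_2\phi)-\partial_2\,\theta(\partial_1\phi)\qquad\text{at } s=0.
\end{equation}

\begin{proposition}\label{prop:bracket}
Let $F_1,F_2$ be differentiable, with differentials $(v_1,f_1)$ and $(v_2,f_2)$ at $u\in\DSVect(M,\Gamma)$. Then \eqref{defbr} does not depend on $U$, and
\begin{equation}\label{bracket}
\{F_1,F_2\}(u)=\langle\nabla_{v_2}u,v_1\rangle-\langle\nabla_{v_1}u,v_2\rangle+\int_\Gamma\big(f_2\,\#v_1-f_1\,\#v_2\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $U_s$ be the value of $U$ at the target of $\phi_s$. Since $\phi_s$ preserves volume,
\[
\theta(\partial_j\phi)=\langle U_s,\,\partial_j\phi\circ\phi_s^{-1}\rangle=\int_M(U_s\circ\phi_s,\,\partial_j\phi)\,\mu .
\]
The last integral is taken over the fixed domains $D^\pm_\Gamma$, so we may differentiate under the integral sign. With $\nabla_i$ the covariant derivative in $s_i$, we get at $s=0$
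\[
\partial_i\,\theta(\partial_j\phi)=\langle\partial_iU_s+\nabla_{v_i}u,\,v_j\rangle+\langle u,\nabla_i\partial_j\phi\rangle .
\]
On the other hand, the target of $\phi_s$ moves in the direction $s_i$ with velocity $\#v_i$, so \eqref{dF} gives
\[
\#v_i\cdot(F_j\circ U)=\langle\partial_iU_s,v_j\rangle+\int_\Gamma f_j\,\#v_i .
\]
Substitute these two expressions into \eqref{dtheta} and \eqref{defbr}. The terms containing $\partial_iU_s$ cancel. So do the terms containing $\nabla_i\partial_j\phi$, because the Levi-Civita connection has no torsion. What remains is \eqref{bracket}.
\end{proof}

\section{Dynamics}\label{sec:dyn}

For a smooth curve $u_t\in\DSVect(M,\Gamma_t)$ denote its acceleration by $a=\partial_tu+\nabla_uu$. System \eqref{euler} says that
\begin{equation}\label{euler2}
a\in\DGrad(M,\Gamma),\qquad \partial_t\Gamma=\#u
\end{equation}
for all $t$. By Proposition \ref{prop:hodge}, the pressure can then be chosen smooth in $t$.

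\subsection{The Euler--Arnold equation}

A smooth curve solves the \emph{groupoid Euler--Arnold equation} if $dF/dt=\{H,F\}$ along it for every differentiable $F$. The sign convention is that of \cite{IK}.

\begin{theorem}\label{thm:ham}
The groupoid Euler--Arnold equation for the $L^2$-metric on $\DSVect(M)$ is equivalent to \eqref{euler}.
\end{theorem}

\begin{proof}
By Example \ref{ex} and \eqref{stokes}, we have $v_H=u$ and $\int_\Gamma f_H\,\#v_F=\langle\nabla_{v_F}u,u\rangle$. Hence two of the four terms of \eqref{bracket} cancel:
\[
\{H,F\}=-\langle\nabla_uu,v_F\rangle+\int_\Gamma f_F\,\#u .
\]
Subtracting this from \eqref{dF} gives the identity \eqref{key}:
\[
\frac{dF}{dt}-\{H,F\}=\langle a,v_F\rangle+\int_\Gamma f_F\,(\partial_t\Gamma-\#u).
\]
If \eqref{euler2} holds, the right-hand side vanishes for every pair $(v_F,f_F)$. Conversely, suppose that the left-hand side vanishes for all $F$. Taking $F=m_h$ with arbitrary $h$ gives $\partial_t\Gamma=\#u$. Taking $F=\ell_w$ then gives $\langle a,w\rangle=0$ for all $w\in\SVect(M)$. By Proposition \ref{prop:hodge}(2), $a\in\DGrad(M,\Gamma)$.
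\end{proof}

\begin{remark}
For $\alpha=u^\flat$ one has $d\alpha(v_1,v_2)=(\nabla_{v_1}u,v_2)-(\nabla_{v_2}u,v_1)$. Thus \eqref{bracket} is the Poisson tensor of \cite[Section 6.5]{IK}. The same identity gives $(\nabla_uu)^\flat=i_ud\alpha+\frac12\,d\,i_u\alpha$, so \eqref{euler2} can be written on cosets as in \cite[Section 7.1]{IK}:
\[
[\partial_t\alpha]+\big[\,i_ud\alpha+\tfrac12\,d\,i_u\alpha\,\big]=0,\qquad\partial_t\Gamma=\#u .
\]
\end{remark}

\subsection{Geodesics in source fibers}\label{sec:geo}

The right-invariant $L^2$-metric assigns to a path $\phi_t$ with velocity $u_t$ the action
\[
E=\frac12\int_{t_0}^{t_1}\langle u_t,u_t\rangle\,dt=\frac12\int_{t_0}^{t_1}\!\!\int_M(\partial_t\phi,\partial_t\phi)\,\mu\,dt .
\]
A path is a \emph{geodesic} if, on each compact time interval, it is critical for $E$ under smooth variations in its source fiber with fixed endpoints.

\begin{theorem}\label{thm:geo}
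A smooth path in a source fiber of $\DSDiff(M)$ is a geodesic if and only if its velocity solves \eqref{euler}. Every smooth solution of \eqref{euler} is the velocity of a geodesic.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:vel}(1), the equation $\partial_t\Gamma=\#u$ holds exactly for velocities of paths. So the second statement follows from the first, and for the first we need only consider the condition on $a$.

Let $\phi_{t,s}$ be a variation with fixed endpoints. The field $v_t=\partial_s\phi\circ\phi^{-1}|_{s=0}$ lies in $\DSVect(M,\Gamma_t)$, again by Proposition \ref{prop:vel}(1). The chain rule gives $\nabla_t\partial_t\phi=a\circ\phi$ at $s=0$. Using $\nabla_s\partial_t\phi=\nabla_t\partial_s\phi$ and integrating by parts in $t$, we obtain
\[
\frac{dE}{ds}\Big|_{s=0}=-\int_{t_0}^{t_1}\!\!\int_M(\nabla_t\partial_t\phi,\,\partial_s\phi)\,\mu\,dt=-\int_{t_0}^{t_1}\langle a_t,v_t\rangle\,dt .
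\]
This vanishes if $a_t\in\DGrad(M,\Gamma_t)$ for all $t$. Conversely, let $\phi_t$ be a geodesic. Use the variations $\exp(s\lambda(t)w)\circ\phi_t$, where $w\in\SVect(M)$ and $\lambda\in C_c^\infty(t_0,t_1)$. For them $v_t=\lambda(t)w$, so $\langle a_t,w\rangle=0$ for all $t$ and $w$. By Proposition \ref{prop:hodge}(2), $a_t\in\DGrad(M,\Gamma_t)$.
\end{proof}

\subsection{The pressure}

Let $u\in\DSVect(M,\Gamma)$. Call a function $p=(p^+,p^-)$ with $\jump p=0$ \emph{consistent} with $u$ if some smooth curve in $\DSVect(M)$ with $u_0=u$ satisfies \eqref{euler} at $t=0$ with this pressure. In particular, the pressure of a solution is consistent with its velocity at each moment.

\begin{theorem}\label{thm:pres}
Every $u\in\DSVect(M,\Gamma)$ has a consistent pressure, unique up to an additive constant. It is determined by the equation
\begin{equation}\label{pressure}
\int_Mp\,\Delta h\,\mu=-\int_M\Hess h\,(u,u)\,\mu\qquad\text{for all } h\in C^\infty(M).
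\end{equation}
\end{theorem}

\begin{proof}
For existence, choose $w\in\SVect(M)$ with $\#w=\#u$ by Proposition \ref{prop:vel}(2). By Proposition \ref{prop:hodge}, the acceleration of the curve $\exp(tw)_*u$ at $t=0$ has the form $v-\nabla p$, with $v\in\DSVect(M,\Gamma)$ and $\jump p=0$. Then the curve $\exp(tw)_*(u-tv)$ satisfies $a=-\nabla p$ and $\partial_t\Gamma=\#u$ at $t=0$.

For uniqueness, let $p$ be consistent with $u$, and let $u_t$ be the corresponding curve. By \eqref{stokes}, $\langle u_t,\nabla h\rangle=0$ for all $t$ and all $h\in C^\infty(M)$. Differentiate this at $t=0$, using \eqref{reynolds} with $\partial_t\Gamma=\#u$ and then \eqref{stokes}:
\[
0=\langle\partial_tu,\nabla h\rangle+\int_\Gamma\jump\,(u,\nabla h)\,\#u=\langle a,\nabla h\rangle+\int_M\Hess h\,(u,u)\,\mu .
\]
Since $a=-\nabla p$ and $\jump p=0$, integration by parts gives $\langle a,\nabla h\rangle=\int_Mp\,\Delta h\,\mu$. This proves \eqref{pressure}. By (P), the difference of two solutions of \eqref{pressure} is orthogonal to all smooth functions of zero mean, and hence is constant.
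\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
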